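\documentclass[11pt]{amsart}
\usepackage{amssymb,mathtools,enumitem,hyperref}
\setlist[enumerate]{label=\textnormal{(\roman*)}}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\LL}{\mathbb L}
\newcommand{\one}{\mathbf 1}
\newcommand{\BR}{\mathrm{BR}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\hP}{\widehat P}
\newcommand{\hf}{\widehat f}

\title[Growth of optimal bounding constants]
{Growth of optimal bounding constants for Lorentzian polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A Laurent monomial in the coefficients of Lorentzian polynomials of degree
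$n$ in $k$ variables is bounded exactly when its exponent vector is
nonnegative on M-convex functions. We make this theorem effective and
determine the growth of the constant for every fixed $k$. Per factor of the
monomial, the logarithm of the worst optimal constant is $0$ for $k=2$, is
$\Theta(n^2)$ for $k=3$, and is $2^{\Theta(n^{k-1})}$ for every $k\ge4$. In
particular, quaternary Lorentzian forms satisfy multiplicative inequalities
with polynomially many factors whose optimal constants are doubly
exponential in $n^3$.
\end{abstract}

\maketitle

\section{Introduction}

Let $n,k\ge2$. Write $|\alpha|$ for the coordinate sum of $\alpha\in\Z^k$,
write $e_1,\dots,e_k$ for the standard basis and $\one$ for its sum, and put
\[
 H(n,k)=\{\alpha\in\Z_{\ge0}^k:|\alpha|=n\}.
\]
The \emph{normalized coefficients} of a form
$\sum_{\alpha\in H(n,k)}P_\alpha x^\alpha$ are $\hP_\alpha=\alpha!\,P_\alpha$.
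A form with positive coefficients is \emph{Lorentzian} if each matrix
$(\hP_{\beta+e_i+e_j})_{i,j}$, $\beta\in H(n-2,k)$, has exactly one positive
eigenvalue \cite[Theorem~2.25]{BH}. Let $L(n,k)$ be the set of these forms.
For $\gamma\in\R^{H(n,k)}$ put
\[
 \hf(\gamma)=\sup_{P\in L(n,k)}\ \prod_\alpha \hP_\alpha^{\,\gamma_\alpha}.
\]
If $\hf(\gamma)$ is finite, then $\gamma$ is a \emph{bounded ratio} and
$\hf(\gamma)$ is its \emph{optimal bounding constant}. Bounded ratios form a
cone $\BR(n,k)$. Volume polynomials of convex bodies are Lorentzian, so each
bounded ratio gives an inequality of Alexandrov--Fenchel type for mixed
volumes.

A function $\nu:H(n,k)\to\R$ is \emph{M-convex} if, whenever
$\alpha_i>\beta_i$, some $j$ with $\alpha_j<\beta_j$ satisfies
$\nu(\alpha)+\nu(\beta)\ge\nu(\alpha-e_i+e_j)+\nu(\beta+e_i-e_j)$.
Bathija, Rohatgi, and Soskin \cite[Theorem~A]{BRS}, and independently Baldi
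and Kummer \cite[Corollary~1.2]{BK}, proved that
\begin{equation}\label{eq:duality}
 \BR(n,k)=\{\gamma:\langle\gamma,\nu\rangle\ge0
 \text{ for every M-convex }\nu\}.
\end{equation}
The case $n=2$ is due to Huang, Huh, Soskin, and Wang \cite{HHSW}. Both
proofs of \eqref{eq:duality} argue by contradiction through curve selection,
so they give no value for the constant. We ask for the best one. Let
$\kappa(n,k)$ be the least number such that
\[
 \prod_\alpha\hP_\alpha^{\,\gamma_\alpha}\le
 \exp\bigl(\kappa(n,k)\,\|\gamma\|_1\bigr)
\]
for all $P\in L(n,k)$ and all $\gamma$ that are nonnegative on M-convex
functions. For integral $\gamma$, the norm $\|\gamma\|_1$ is the number of
factors in the ratio.

\begin{mainthm}[Main theorem]\label{thm:A}
The following statements hold.
\begin{enumerate}
\item $\kappa(n,2)=0$.
\item $\frac{\log2}{4}\fl{n^2/4}\le\kappa(n,3)\le\frac{\log 2}{6}\,n^2$.
\item For every $k\ge4$ there is $c_k>0$ such that, for all large $n$,
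\[
 2^{\,c_kn^{k-1}}\le\kappa(n,k)\le M\,2^{M+1},
 \qquad M=|H(n,k)|=\binom{n+k-1}{k-1}.
\]
The upper bound holds for all $n$.
\end{enumerate}
\end{mainthm}

The growth in $n$ is therefore as follows.
\[
\begin{array}{c|cccccc}
 k&2&3&4&5&6&\cdots\\ \hline
 \kappa(n,k)&0&\Theta(n^2)&2^{\Theta(n^3)}&2^{\Theta(n^4)}&2^{\Theta(n^5)}&\cdots
\end{array}
\]
The main content is the lower bound in (iii). It is witnessed by
inequalities with few factors.

\begin{mainthm}\label{thm:B}
For every $k\ge4$ there are $c,C>0$ such that, for all large $n$, some
integral $\gamma\in\BR(n,k)$ satisfies
\[
 \|\gamma\|_1\le n^{C}
 \qquad\text{and}\qquad
 \hf(\gamma)\ge\exp\bigl(2^{\,cn^{k-1}}\bigr).
\]
\end{mainthm}

Passing to the ordinary coefficients used in \cite{BRS} changes
$\log\hf(\gamma)$ by at most $\|\gamma\|_1\log n!$. So the growth rates for
$k\ge4$ do not depend on the normalization.

We also determine how well Lorentzian polynomials are approximated by their
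tropicalization.

\begin{mainthm}\label{thm:C}
Fix $k\ge4$. The supremum over $P\in L(n,k)$ of the $\ell^\infty$-distance
from $-\log\hP$ to the set of M-convex functions is $2^{\Theta(n^{k-1})}$.
The same is true for the distance to the convex hull of that set.
\end{mainthm}

The lower bound rests on one observation. If one term of a three-term
tropical Pl\"ucker relation exceeds another, then the remaining two terms are
\emph{exactly} equal. We use such equalities to multiply one quantity by
$2^{cn^{k-1}}$. This quantity is nonnegative for M-convex functions, but
equals $-1/4$ for a suitable Lorentzian polynomial. We call the resulting
device an amplifier. Section~\ref{sec:transfer} turns an amplifier into a
bounded ratio, and Sections~\ref{sec:mesh}--\ref{sec:five} construct
amplifiers.

\subsection*{Related work}
Exact constants are known in several cases. The paper \cite{HHSW} treats
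$3\times3$ matrices and the pentagonal ratio. For $k=3$, a variational
formula is given in \cite[Theorem~B]{BRS} and, for all M-convex supports, by
Chen, Gan, Liu, Wang, and Wu \cite{CGLWW}. For $n=2$, Baldi and Kummer
\cite{BK} disproved a conjectured uniform bound, and Tang and Wang \cite{TW}
computed sharp constants for two hypermetric families. For $k\ge4$ we know of
no earlier estimate of the growth in the degree.

Our upper bounds combine the local inequalities of Baker, Huh, Kummer, and
Lorscheid \cite{BHKL} with a standard sensitivity estimate \cite{CGST}. Two
ingredients of the lower bound have well-known precedents. Raising a function
at pairwise nonadjacent points is the sparse paving construction of valuated
matroids; see \cite{HJJS}. Forcing doubly exponential numbers by iterating a
fixed configuration goes back to Goodman, Pollack, and Sturmfels \cite{GPS}.

\section{Local conditions and upper bounds}\label{sec:local}

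Throughout, implied constants depend only on $k$, and floors of vectors are
taken coordinatewise. Put $\LL_N=\{\alpha\in\Z^k:|\alpha|=N\}$. We call
$|\alpha|$ the \emph{level} of $\alpha$. A function is \emph{separable} if it
has the form $\sum_if_i(\alpha_i)$.

\subsection{Rhombi and octahedra}
Let $\nu$ be a function on a subset of $\LL_N$. For $\beta\in\LL_{N-2}$
abbreviate $\nu_{ij}=\nu(\beta+e_i+e_j)$. For $\eta\in\LL_{N-1}$ define the
\emph{slope} $\partial_{ij}\nu(\eta)=\nu(\eta+e_i)-\nu(\eta+e_j)$.

\begin{definition}
Let $i,j,l,p$ be distinct. The \emph{rhombus} $\rho(\beta;i|jl)$ is the
functional
\[
 \nu\longmapsto\nu_{ii}+\nu_{jl}-\nu_{ij}-\nu_{il}
 =\partial_{ij}\nu(\beta+e_i)-\partial_{ij}\nu(\beta+e_l).
\]
The six points $\beta+e_i+e_j,\dots,\beta+e_l+e_p$ form an \emph{octahedron}
with \emph{base} $\beta$. Its \emph{diagonal} $ij|lp$ has \emph{sum}
$\nu_{ij}+\nu_{lp}$. A diagonal is \emph{raised} for $\nu$ if its sum exceeds
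at least one of the other two sums. We say that $\nu$ is \emph{tied} at a
diagonal if the other two sums are equal, and \emph{flat} on the octahedron
if all three are equal. Finally, $\nu$ is \emph{Pl\"ucker} if on every
octahedron the least sum occurs at least twice.
\end{definition}

Being tied at $ij|lp$ means that
$\partial_{ij}\nu(\beta+e_l)=\partial_{ij}\nu(\beta+e_p)$. Separable
functions are flat everywhere. We will often use that
\begin{equation}\label{eq:key}
 \text{a Pl\"ucker function is tied at each of its raised diagonals.}
\end{equation}
The next lemma is the local tree-metric criterion of Hirai and Murota
\cite{HM}; see also \cite[Section~3]{BRS}.

\begin{lemma}\label{lem:local}
For $k\ge3$, a function on $H(n,k)$ is M-convex if and only if it is
Pl\"ucker and all its rhombi are nonnegative.
\end{lemma}

\subsection{Upper bounds}

\begin{proposition}\label{prop:upper}
Let $k\ge3$, $P\in L(n,k)$, and $\xi=-\log\hP$. Then some M-convex $\nu$
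satisfies $\|\xi-\nu\|_\infty\le M2^{M+1}$. Hence $\kappa(n,k)\le M2^{M+1}$.
\end{proposition}

\begin{proof}
We first recall two inequalities from \cite[Section~3]{BHKL}. Let
$A=(e^{-\xi_{ij}})$. Replacing diagonal entries of a principal submatrix by
zero creates no second positive eigenvalue. The signs of the resulting
$3\times3$ and $4\times4$ determinants give
\[
 A_{ii}A_{jl}\le2A_{ij}A_{il},\qquad
 \sqrt{A_{ij}A_{lp}}\le\sqrt{A_{il}A_{jp}}+\sqrt{A_{ip}A_{jl}}.
\]
So each rhombus of $\xi$ is at least $-\log2$, and on each octahedron the two
smallest sums differ by at most $\log4$.

On each octahedron label the sums so that $S_1(\xi)\le S_2(\xi)\le S_3(\xi)$.
Let $B$ be the matrix whose rows are all rhombi and all functionals
$S_1-S_2$, $S_2-S_1$, $S_3-S_1$. All entries of $B\xi$ are at least $-\log4$,
and $B\nu\ge0$ implies that $\nu$ is M-convex. Each row has Euclidean norm
$2$, so all minors of $B$ are at most $2^M$ in absolute value.

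The sensitivity theorem (\cite{CGST}, \cite[Theorem~10.5]{Sch}) states the
following for an integer matrix $B$ with $M$ columns and minors bounded by
$\Delta$. If $B\xi\ge b'$ and the system $B\nu\ge b$ is feasible, then it has
a solution with $\|\xi-\nu\|_\infty\le M\Delta\|b-b'\|_\infty$. Taking $b=0$
gives the first claim. The second follows from
$-\langle\gamma,\xi\rangle\le\langle\gamma,\nu-\xi\rangle$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}\textup{(i), (ii)}]
For $k=2$ the function $-\log\hP$ is itself M-convex, and $\hP\equiv1$ is
Lorentzian. This proves (i).

For $k=3$ there are no octahedra. Every rhombus equals $2$ on
$Q(\alpha)=\sum\alpha_i^2$. Hence $\xi+\frac{\log2}2(Q-\frac23n^2)$ is
M-convex. Since $n^2/3\le Q\le n^2$, the upper bound follows.

For the lower bound let $a=\fl{n/2}$ and $b=n-a$. The exponent vector of
$\hP_{(n,0,0)}\hP_{(0,a,b)}/(\hP_{(b,a,0)}\hP_{(a,0,b)})$ is a sum of $ab$
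rhombi $\rho(\beta;1|23)$. Take $s<\log2$ and
$\xi=-\frac s2\alpha_1^2+T(\alpha_2^2+\alpha_3^2)$. Each matrix
$(e^{-\xi_{ij}})$ is diagonally congruent to the matrix with diagonal
$(e^s,e^{-2T},e^{-2T})$ and other entries $1$. For large $T$ this matrix is
indefinite with positive determinant, so $e^{-\xi}$ is Lorentzian. The ratio
equals $e^{abs}$. Let $s\to\log2$.
\end{proof}

\subsection{Almost Pl\"ucker functions}
For a function $\Psi$ on $\Z^k$ and $i\ne j$ put
\[
 w_{ij}\Psi(m)=\Psi(m+e_i+e_j)+\Psi(m)-\Psi(m+e_i)-\Psi(m+e_j).
\]
Up to a common constant, the sums on an octahedron with base $m$ are the
numbers $w_{ij}+w_{lp}$. So the Pl\"ucker condition makes sense for any
symmetric array $(w_{ij})_{i\ne j}$.

\begin{definition}
An array is \emph{ultrametric} if the least of $w_{ij},w_{il},w_{jl}$ always
occurs at least twice. It is \emph{almost ultrametric} if it is ultrametric,
or if it has an entry such that adding any $t\ge1/4$ to this entry makes it
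ultrametric. \emph{Almost Pl\"ucker} arrays are defined in the same way.
\end{definition}

Ultrametrics satisfy the four-point condition. So (almost) ultrametric arrays
are (almost) Pl\"ucker.

\begin{lemma}\label{lem:lorentzian}
Let $k\ge4$ and $\xi:H(n,k)\to\R$. Suppose that every rhombus of $\xi$ is at
least $2$ and every array $(\xi_{ij})_{i\ne j}$ is almost Pl\"ucker. Then
$\hP=e^{-\xi}$ is Lorentzian.
\end{lemma}

\begin{proof}
If $\nu$ is M-convex on $H(2,k)$, then $(e^{-\nu_{ij}})$ has exactly one
positive eigenvalue \cite[Theorem~3.14]{BH}. This settles every $\beta$ with
a Pl\"ucker array.

Otherwise, say the exceptional entry is $\xi_{12}$. By \eqref{eq:key},
$\xi_{1l}-\xi_{2l}$ does not depend on $l\ge3$. After a diagonal congruence we
may assume $\xi_{1l}=\xi_{2l}$. Let $\nu$ agree with $\xi$, except that
$\nu_{11}=\nu_{22}=\nu_{12}=\xi_{12}+\frac14$. Then $\nu$ is Pl\"ucker. Its
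rhombus $(1|2l)$ is zero. Its rhombus $(1|lp)$ equals
$\nu_{12}+\nu_{lp}-\nu_{1l}-\nu_{2p}\ge0$. The same holds with $1$ and $2$
exchanged, and no other rhombus has decreased. So $\nu$ is M-convex.

We have $\xi_{11},\xi_{22}\ge\xi_{12}+2$. So the matrix
$(e^{-\xi_{ij}}-e^{-\nu_{ij}})$ is a positive multiple of a $2\times2$ block
with diagonal entries at most $e^{-7/4}-1$ and off-diagonal entries
$e^{1/4}-1$. This block is negative definite. Hence $(e^{-\xi_{ij}})$ has at
most one positive eigenvalue.
\end{proof}

\section{From amplifiers to bounded ratios}\label{sec:transfer}

From now on $k\ge4$. Put $S_R=\{m\in\LL_0:m\ge-R\one\}$.

\begin{definition}\label{def:amp}
An \emph{amplifier} of \emph{size} $R$ and \emph{gain} $G$ consists of
bounded functions $F:\Z^k\to\{0,1,2\}$ and $E:\Z^k\to\R$, supported in
$\{m\ge-R\one\}$, and a functional
\[
 \ell(\phi)=\partial_{ij}\phi(\eta)-\partial_{ij}\phi(\eta'),
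 \qquad \eta_i=\eta'_i,\quad\eta_j=\eta'_j,
\]
on functions $\phi:S_R\to\R$, with the following properties.
\begin{enumerate}[label=\textnormal{(A\arabic*)}]
\item $\ell(F)=0$, $\ell(E)=-G$, and $F(m-e_l)\le F(m)$ for all $m\in\LL_0$
and all $l$.
\item If $\phi$ is Pl\"ucker on $S_R$ and is tied at every diagonal that is
raised for $F$, then $\ell(\phi)\ge0$.
\item Let $T$ be sufficiently large. If $k=4$, the array $w(TF+E)(m)$ is
almost Pl\"ucker for $|m|=-2$. If $k\ge5$, it is almost ultrametric for
$-k\le|m|\le0$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:transfer}
There is an integer $L=L(k)$ with the following property. Given an amplifier
of large size $R$ and gain $G$, put $N=k(R+10)$ and $n=L(N+2)-2$. Then some
integral $\gamma$ is nonnegative on all M-convex functions on $H(n,k)$ and
satisfies $\|\gamma\|_1\le n^{O(1)}$ and $\log\hf(\gamma)\ge G-n^{O(1)}$.
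\end{proposition}

The rest of this section proves the proposition. Translate the amplifier by
$(R+10)\one$. It is then centred on level $N$ and supported in
$\{m\ge10\cdot\one\}$.

\subsection{The Lorentzian polynomial}
Let $K=K(k)$ be a large even integer. Put $L=4K$ and $h=K(N+2)-1$, so that
$n=4h+2$. We use three scales:
\[
 \alpha,\qquad a=\fl{\alpha/4},\qquad m=\fl{a/K}=\fl{\alpha/L}.
\]
For $\alpha\in H(n,k)$ we have $|a|\le h$ and $|m|\le N+1$. Write
$\Delta_i\Psi(m)=\Psi(m)-\Psi(m-e_i)$. Choose $T$, then $T_1$, then $T_2$
sufficiently large. They may depend on the amplifier.

Choose points $z_1,\dots,z_{30}\in\LL_N$, far from each other, with first
coordinate $3$ and all coordinates at least $3$. Define
\[
 \Psi(m)=10TF(m)+E(m)+100T(|m|-N)(|m|-N+1)
 -T\,1_{m_1\ge3}+T\sum_{b=1}^{30}b\,1_{m=z_b}.
\]
The quadratic term adds $200T$ to every $w_{ij}$. Hence $w_{ij}\Psi>0$.

For $-1\le c\le30$, say that an integer $r\equiv K/2+c\pmod K$ has
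\emph{colour} $c$. Let $g:\Z\to\R$ have increments
\[
 g(r)-g(r-1)=\begin{cases}cT&\text{if $r$ has colour $c$,}\\
 0&\text{if $K\mid r$,}\\-2T&\text{otherwise.}\end{cases}
\]
Next we choose points $\pi\in\LL_h$, called \emph{pins}. For each colour $c$,
each $i\ne j$, and each $m\ge0$, we take the following pins with
$\fl{\pi/K}=m$.
\begin{itemize}
\item If $|m|=N$: one pin for which $\pi_i$ and $\pi_j$ have colour $c$.
\item If $|m|\in\{N,N+1\}$ and $m_i\ge1$: one pin for which $K\mid\pi_i$ and
$\pi_j$ has colour $c$.
\end{itemize}
The other $k-2\ge2$ coordinates are required to be uncoloured, with residues
in $[10,K-10]$. These residues must add up to $K/2$, $K$, or $3K/2$, up to
$O(1)$. So each pin has $\Omega(K)$ possible positions, and we can keep all
pins at mutual distance at least $10$. Put
\[
 \bar\Phi(a)=\Psi(\fl{a/K})+\sum_ig(a_i)-T_1|a|.
\]
This function decreases in every coordinate on the relevant levels. Let
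$\Phi=\bar\Phi$ off the pins, and at each pin increase the value to
$\Phi(\pi)=\min_i\bar\Phi(\pi-e_i)$. Let $f:\Z\to\R$ have second difference
$f(r+1)-2f(r)+f(r-1)$ equal to $T_2$ for $r\equiv3\pmod4$ and to $0$
otherwise. Finally put
\[
 \xi^0(\alpha)=\Phi(\fl{\alpha/4})+\sum_if(\alpha_i),
 \qquad \xi(\alpha)=\xi^0(\alpha)+\sum_i\alpha_i^2 .
\]

\begin{lemma}\label{lem:xi}
The coefficient vector $\hP=e^{-\xi}$ is Lorentzian.
\end{lemma}

\begin{proof}
Fix $\beta\in H(n-2,k)$. Let $a=\fl{\beta/4}$ and
$I=\{i:\beta_i\equiv3\bmod4\}$. Put $W_{ij}=w_{ij}\Phi(a)$ if $i,j\in I$, and
$W_{ij}=0$ otherwise. Off the diagonal, $\xi_{ij}$ differs from $W_{ij}$ by a
term of the form $u_i+u_j$. If $\beta_i\equiv2\pmod4$, then
$\rho(\beta;i|jl)$ is positive on $\xi^0$ by the choice of $T_2$. Otherwise
its value is
\begin{equation}\label{eq:rhombi}
 \begin{cases}
 W_{jl}&\text{if }\beta_i\equiv0,1\pmod 4,\\
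 \Phi(a)-\Phi(a+e_i)+W_{jl}-W_{ij}-W_{il}&\text{if }\beta_i\equiv3\pmod4.
 \end{cases}
\end{equation}
By Lemma~\ref{lem:lorentzian}, it suffices to show that these values are
nonnegative and that $W$ is almost Pl\"ucker.

Suppose $|I|\le2$. Then $W$ has at most one nonzero entry. This entry is
nonnegative, since a pin can occur in it only as $a+e_i+e_j$. The second
expression in \eqref{eq:rhombi} has the form $\Phi(a'-e_i)-\Phi(a')$, which
is nonnegative.

Suppose $|I|\ge3$. The residues of $\beta$ add up to $4(h-|a|)\ge9$, so
$|a|\le h-3$ and no pin is involved. Thus $W$ is the array $w\Psi(m)$, where
$m=\fl{\beta/L}$, restricted to $I'=\{i:\beta_i\equiv-1\bmod L\}$ and
extended by zero. Hence \eqref{eq:rhombi} is nonnegative by the choice of
$T_1$. We may assume $|I'|\ge3$, and then $N-k\le|m|\le N$. Up to a constant,
$w\Psi(m)$ is either $w(10TF+E)(m)$ or the array of a positive multiple of
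the indicator of one point. The latter is ultrametric. For $k\ge5$ we
conclude by (A3) and $w\Psi>0$. For $k=4$ we have
$|\beta|\equiv-4\pmod L$, so $|I'|=4$ and $|m|=N-2$. Again (A3) applies.
\end{proof}

\subsection{Rigidity}
Let $\delta$ be the sum of all rhombi that vanish on $\xi^0$. Fix an M-convex
function $\mu$ on $H(n,k)$. We write
\[
 A\lesssim B\quad\text{if}\quad A\le B+n^{O(1)}\langle\delta,\mu\rangle,
\]
and $A\approx B$ if $A\lesssim B\lesssim A$. All rhombi of $\mu$ are
nonnegative. So every rhombus that vanishes on $\xi^0$ is $\approx0$ on
$\mu$. Below we only add polynomially many such relations.

Call $a\ge0$ \emph{regular} if $h-2\le|a|\le h$ and $a$ is not a pin.

\begin{lemma}\label{lem:rigid}
There are a function $\Psi_\mu$, a separable function $\chi$, and $t\in\R$
such that the following hold.
\begin{enumerate}
\item $\mu(\alpha)\approx\Psi_\mu(\fl{\alpha/L})+\chi(\alpha)$ whenever
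$\fl{\alpha/4}$ is regular.
\item If $m\ge5\cdot\one$ and $|m|=N-1$, then
\[
 w_{ij}\Psi_\mu(m)\gtrsim9t,\qquad
 |\partial_{ij}\Psi_\mu(m)-10t\,\partial_{ij}F(m)|\lesssim2t .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: the scale $4$.}
Fix $i,j,b,b'$. Consider all $\eta\in H(n-1,k)$ with $\eta_i\in\{4b,4b+1\}$
and $\eta_j\in\{4b',4b'+1\}$. This set is connected under the moves
$\pm(e_i-e_l)$ and $\pm(e_j-e_l)$, $l\ne i,j$. Each move changes
$\partial_{ij}\mu(\eta)$ by a rhombus, and this rhombus vanishes on $\xi^0$
by \eqref{eq:rhombi}. So $\partial_{ij}\mu(\eta)\approx s_{ij}(b,b')$ on this
set, for some number $s_{ij}(b,b')$.

Since $k\ge4$, any three coordinates of $\eta$ with sum at most $n-1$ can be
prescribed. Hence
$s_{ij}(b,b')+s_{jl}(b',b'')\approx s_{il}(b,b'')$ whenever
$4(b+b'+b'')<n$. Choose numbers $y_i(0)$ with
$s_{ij}(0,0)\approx y_i(0)-y_j(0)$, and put $y_i(b)=s_{il}(b,0)+y_l(0)$ for
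some $l\neq i$. It follows that $s_{ij}(b,b')\approx y_i(b)-y_j(b')$. Let
$f_i(r)-f_i(r-1)=y_i(\fl{r/4})$. Then $\mu-\sum_if_i(\alpha_i)$ is
approximately constant on each fibre of $\alpha\mapsto\fl{\alpha/4}$. Thus
\begin{equation}\label{eq:scale4}
 \mu(\alpha)\approx\Phi_\mu(\fl{\alpha/4})+\sum_if_i(\alpha_i)
\end{equation}
for some $\Phi_\mu$. The second differences of $f_i$ vanish at all
$r\not\equiv3\pmod4$. So \eqref{eq:rhombi} also holds for $\mu$ and
$\Phi_\mu$, up to $\approx$.

\emph{Step 2: the scale $L$.}
For $|a|=h-2$, the number $w_{ij}\Phi(a)$ is the value of the rhombus
$\rho(4a+3e_i+3e_j+2e_p;\,l|ij)$. It vanishes if $K\nmid a_i+1$ and
$a+e_i+e_j$ is not a pin. In that case $w_{ij}\Phi_\mu(a)\approx0$.

Fix $r$ with $K\nmid r$. Consider the regular points $a$ with $a_i=r$ and
$|a|\ge h-1$. They are connected by steps $\pm e_j$, because a pin $\pi$ can
be bypassed along
\[
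 \pi-e_j,\quad\pi-e_j+e_p,\quad\pi-e_j-e_l+e_p,\quad\pi-e_l+e_p,\quad\pi-e_l.
\]
Therefore $\Delta_i\Phi_\mu\approx\theta_{i,r}$ at all these points, for some
number $\theta_{i,r}$. Let $g_i$ have increment $\theta_{i,r}$ at such $r$,
and increment $0$ at multiples of $K$. The regular points in a fibre of
$a\mapsto\fl{a/K}$ are connected by steps $\pm e_i$. So there is a function
$\Psi_\mu$ with
\[
 \Phi_\mu(a)\approx\bar\Phi_\mu(a):=\Psi_\mu(\fl{a/K})+\sum_ig_i(a_i)
\]
at all regular points. Together with \eqref{eq:scale4} this proves (i).

\emph{Step 3: comparisons at pins.}
For a pin $\pi$, the number $\Phi(\pi-e_i)-\Phi(\pi)$ is the value of
$\rho(4\pi-e_i+e_j;\,i|jl)$. So
$\Phi_\mu(\pi-e_i)\gtrsim\Phi_\mu(\pi)$ for all $i$, with $\approx$ if $i$
maximizes $\Delta_i\bar\Phi(\pi)$. Hence a direction that maximizes
$\Delta_i\bar\Phi(\pi)$ also maximizes $\Delta_i\bar\Phi_\mu(\pi)$, up to
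$\approx$.

At a pin of the first kind, both coloured directions are maximal. So all
$\theta_{i,r}$ with $r$ of colour $c$ and $\fl{r/K}\le N$ are $\approx$ one
number $\theta_c$. At a pin of the second kind, one of the two distinguished
directions is maximal. So for $|m|\in\{N,N+1\}$ and $m_i\ge1$,
\begin{equation}\label{eq:compare}
\begin{aligned}
 \Delta_i\Psi(m)\ge cT&\ \Longrightarrow\ \Delta_i\Psi_\mu(m)\gtrsim\theta_c,\\
 \Delta_i\Psi(m)\le cT&\ \Longrightarrow\ \Delta_i\Psi_\mu(m)\lesssim\theta_c.
\end{aligned}
\end{equation}

\emph{Step 4: calibration.}
Let $z=z_b$, $z'=z-e_1+e_3$, and $z''=z-e_2+e_3$. Every function satisfies
\[
 (\Delta_2-\Delta_1)(z)+(\Delta_3-\Delta_2)(z')+(\Delta_1-\Delta_3)(z'')=0 .
\]
For $\Psi$ the six increments are $bT,(b-1)T,0,0,-T,0$, in this order. By
\eqref{eq:compare}, $\theta_b-\theta_{b-1}\approx\theta_0-\theta_{-1}=:t$.
Hence $\theta_c\approx\theta_0+ct$ for all colours.

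Now let $m\ge5\cdot\one$. If $|m|=N$, then $\Delta_iF(m)\in\{0,1,2\}$ by
(A1), and $\Delta_i\Psi(m)$ is within $T$ of $10T\Delta_iF(m)$. So
\[
 |\Delta_i\Psi_\mu(m)-\theta_0-10t\,\Delta_iF(m)|\lesssim t .
\]
In particular $t\gtrsim0$. If $|m|=N+1$, then $\Delta_i\Psi(m)\ge30T$, so
$\Delta_i\Psi_\mu(m)\gtrsim\theta_0+30t$. Both claims in (ii) follow by
subtracting two such increments.
\end{proof}

\subsection{The ratio}
For $m\in\LL_{N-1}$ and distinct $i,j,l$ put
\[
 m^{ijl}=Lm+(L-1)(e_i+e_j+e_l)\in\LL_{n-1}.
\]
With $i,j,\eta,\eta'$ as in Definition~\ref{def:amp} and any third index $l$,
put
\[
 \tilde\ell(\mu)=\partial_{ij}\mu(\eta^{ijl})-\partial_{ij}\mu((\eta')^{ijl}).
\]
This functional annihilates separable functions. Hence
$\tilde\ell(\xi)=\ell(\Psi)=-G$.

\begin{lemma}\label{lem:ineq}
Every M-convex $\mu$ satisfies $\tilde\ell(\mu)\gtrsim0$.
\end{lemma}

\begin{proof}
Every point $\alpha$ used in this proof has at most four coordinates not
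divisible by $L$, and at least two coordinates congruent to $0$ or $-1$
modulo $L$. So $\fl{\alpha/4}$ is regular and Lemma~\ref{lem:rigid}(i)
applies. Let $\varepsilon=n^{O(1)}\langle\delta,\mu\rangle$ bound the errors
in all estimates below. By Lemma~\ref{lem:rigid}(ii) and $\ell(F)=0$, we have
$\tilde\ell(\mu)\ge-4t-\varepsilon$. This suffices if $t\le\varepsilon$. So
assume $t>\varepsilon$. We show that then $\tilde\ell(\mu)\ge0$.

Let $m\ge5\cdot\one$ and $|m|=N-1$. Walk from $m^{ijl}$ to $m^{ijp}$ in $L-1$
steps $e_p-e_l$. Each step goes from $\beta+e_l$ to $\beta+e_p$ for some
$\beta$. At $\beta$, the sum of $\mu$ on $ij|lp$ exceeds the other two sums
by $\approx w_{ij}\Psi_\mu(m)$, hence by at least $9t-\varepsilon>0$. By
\eqref{eq:key}, the slope $\partial_{ij}\mu$ is exactly constant along the
walk. So $\partial_{ij}\mu(m^{ijl})$ does not depend on $l$. Assign this
number to the edge from $m+e_j$ to $m+e_i$ of $\LL_N$.

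Take an octahedron of $\LL_N$ with base $m'\ge5\cdot\one$ and indices
$i,j,l,p$. The numbers on its twelve edges are exactly the slopes of $\mu$ on
the octahedron with base
\[
 Lm'+(L-1)(e_i+e_j+e_l+e_p).
\]
So they add up to zero around each triangle. Triangles generate all cycles in
the edge graph of a lattice simplex. Hence the numbers are the slopes of a
function $\phi$ on the translate of $S_R$. This function is Pl\"ucker because
$\mu$ is.

Suppose that one diagonal sum of $F$ exceeds another. By
Lemma~\ref{lem:rigid}, the corresponding difference for $\phi$ is at least
$10t-4t-\varepsilon>0$. By \eqref{eq:key}, $\phi$ is tied at every diagonal
raised for $F$. Now (A2) gives $\tilde\ell(\mu)=\ell(\phi)\ge0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:transfer}]
By Lemma~\ref{lem:ineq}, there is an integer $C=C(k)$ such that
$\gamma=\tilde\ell+n^C\delta$ is nonnegative on all M-convex functions. There
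are $n^{O(1)}$ rhombi, so $\|\gamma\|_1\le n^{O(1)}$. Each rhombus in
$\delta$ equals $2$ on $\xi$. Hence
$\langle\gamma,\xi\rangle\le-G+n^{O(1)}$. By Lemma~\ref{lem:xi},
$\log\hf(\gamma)\ge-\langle\gamma,\xi\rangle$.
\end{proof}

\section{Transport of slopes}\label{sec:mesh}

We now describe a set whose raised diagonals carry slopes over long
distances. Let $D=D(k)$ be a large multiple of $4$. In
Sections~\ref{sec:mesh}--\ref{sec:five} we build amplifiers on
$\LL=\LL_{D/2}$; a translation moves them to $\LL_0$.

Call the coordinates $1,2,3$ \emph{active} if $k=4$, and call all coordinates
active if $k\ge5$. \emph{Residues} are residues of active coordinates modulo
$D$. A \emph{wall} is a hyperplane $x_i=Dr$ in $\{x\in\R^k:|x|=D/2\}$, where
$i$ is active and $r\in\Z$. The cells of codimension two and three of this
arrangement are called \emph{double} and \emph{triple} cells. A triple cell
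is adjacent to three double cells on its positive side and three on its
negative side.

A \emph{site} is a lattice point of a triple cell that has even coordinates
and is far from all other walls. For $k=4$ each triple cell is one site. For
$k\ge5$ each triple cell contains many distant sites, because its other
$k-3\ge2$ residues add up to an odd multiple of $D/2$. At a site $z$ on walls
of directions $i,j,l$, fix a fourth index $p$ and write
\[
 (u,v,t)=z+ue_i+ve_j+te_l-(u+v+t)e_p .
\]

\begin{definition}
A point of $\LL$ is \emph{inner} if all its coordinates are even, at least
two residues are $0$, and no residue is $-2$. It is \emph{outer} if two
residues are $-1$, all other coordinates are even, and no residue is $0$ or
$-2$. At a site we may place one of two devices.
\begin{itemize}
\item A \emph{probe} is the set $\{b,b-e_1,\dots,b-e_k\}$, where
$b=z-e_i-e_j-e_l+4e_p$. It contains $(-1,-1,-1)$ and the permutations of
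$(-1,-1,-2)$.
\item A \emph{window} for $\{i,j\}$ consists of the three points
$(-1,-1,0)$, $(0,0,-2)$, and $(-1,-1,-2)$.
\end{itemize}
A \emph{mesh} consists of the inner and outer points in a large ball,
together with devices at mutually distant sites. The \emph{central
octahedron} of a site has as vertices the permutations of $(0,-1,-1)$ and
$(0,0,-1)$.
\end{definition}

Let $F_0$ be the indicator function of a mesh. Call a point \emph{mixed} if
it has both a residue $0$ and a residue $-1$. The only mixed points of the
mesh are the window points $(-1,-1,0)$. Call a diagonal $ij|lp$ at $\beta$
\emph{wired} if $\beta_i,\beta_j$ have residue $-1$, the mesh meets this
diagonal, and the mesh misses the other four vertices.

\begin{lemma}\label{lem:mesh}
All arrays $wF_0(m)$ are ultrametric. Let $\phi$ be tied at all wired
diagonals. Then each double cell inside the ball, with directions $i,j$,
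carries a number $\sigma_{ij}=-\sigma_{ji}$ with the following properties.
\begin{enumerate}
\item $\sigma_{ij}=\partial_{ij}\phi(c-e_l)$ for each outer point $c$ along
the cell and each $l\ne i,j$.
\item On the positive side of a triple cell,
$\sigma_{ij}+\sigma_{jl}+\sigma_{li}=0$.
\item At a probe, the six numbers $\sigma$ are the slopes of $\phi$ along the
two triangles of the central octahedron formed by the permutations of
$(0,0,-1)$ and of $(0,-1,-1)$. In particular, \textup{(ii)} also holds on the
negative side.
\item At a window for $\{i,j\}$, the number $\sigma_{ij}$ is the same on both
sides.
\end{enumerate}
\end{lemma}

\begin{proof}
Call two points adjacent if they differ by $e_i-e_j$ or by $\pm e_i$. Two
points of the mesh are adjacent only if they lie in the same probe. Indeed,
compare parities. If an even point is adjacent to a point whose two odd
coordinates have residue $-1$, then the even point has residues $0$ and $-2$
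in those coordinates. If two points of the latter type are adjacent, then
they have forms $(-1,-1,t)$ and $(-1,t,-1)$ with $t\equiv0$ or $-2$. A
neighbour of a probe point $(-1,-1,-1)$ with only two odd coordinates, both
of residue $-1$, has a third residue $0$ or $-2$. The definitions exclude all
these cases outside a probe.

Up to a common constant, the entries $w_{ij},w_{il},w_{jl}$ at $m$ are the
sums over the three opposite pairs $\{m+e_i+e_j,\,m+e_l\}$. Any two of these
six points that are not opposite are adjacent. A probe containing two of them
contains exactly one from each pair. So the three sums of $F_0$ are
$(1,1,1)$, or at most one is nonzero. This proves the first claim.

Let $c$ be an outer point with residue $-1$ in positions $i,j$. The diagonal
$ij|lp$ at $c-e_l-e_p$ contains $c$. The diagonal $ij|lp$ at $c-2e_l$
contains the inner point $c+e_i+e_j-2e_l$. In both cases the other four
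vertices are mixed and are not window points. So both diagonals are wired.
The first shows that $\partial_{ij}\phi(c-e_l)$ does not depend on $l$. The
second shows that it is the same for $c$ and $c+2e_p-2e_l$. This proves (i).

At a site consider, for $t\in\Z$, the diagonal through $(0,0,t)$ and
$(-1,-1,t+1)$. A tie there equates the slopes along the edges from $(-1,0,t')$
to $(0,-1,t')$ for $t'=t$ and $t'=t+1$. Inner and outer points make this
diagonal wired for $t\ge0$ and $t\le-4$. A probe adds $t=-2,-3$, for all
three pairs of directions. A window adds $t=-1,-2,-3$. The value $t=-1$
belongs to the central octahedron. This gives (ii)--(iv).
\end{proof}

\section{Amplifiers in four variables}\label{sec:four}

In this section $k=4$. We first solve a linear problem in which ties may be
prescribed freely.

\subsection{A ladder of octahedra}

\begin{lemma}\label{lem:ladder}
For large $R$ there are a function $u:\LL_0\to\Z$ supported in a ball of
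radius $O(R)$, two octahedra $o_0,o_*$ meeting its support, and a marked
diagonal in every octahedron other than $o_0$, such that the following hold.
\begin{enumerate}
\item $u$ is tied at every marked diagonal. Its sums on $o_0$ are $1,0,0$.
Two of its sums on $o_*$ differ by $2^{\Omega(R^3)}$.
\item If $\phi$ is tied at every marked diagonal in a slightly larger ball,
then for some $\lambda\in\R$ the function $\phi-\lambda u$ is flat on both
$o_0$ and $o_*$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $m\mapsto(m_1+m_2,m_1+m_3,m_1+m_4)$ identifies $\LL_0$ with the
points of $\Z^3$ of even coordinate sum. An octahedron becomes the set of six
neighbours of an odd point.

\emph{Step 1: the geometry.}
A \emph{straight run} is the zigzag of points $(j,0,j\bmod2)$. Its
\emph{rungs} are the pairs of consecutive points. We use two kinds of turns:
\begin{align*}
 &\dots,(-2,0,0),(-1,0,1),(0,0,0),(0,1,1),(0,2,0),\dots
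 &&\text{(a bend)},\\
 &\dots,(0,0,0),(1,0,1),(2,0,0),(2,0,2),(1,0,3),(2,0,4),\dots
 &&\text{(a flat turn)}.
\end{align*}
In a flat turn, the rung after $\{(1,0,1),(2,0,0)\}$ is
$\{(1,0,1),(2,0,2)\}$. All other rungs are pairs of consecutive points. We
allow all congruent lattice copies of these pieces. Using bends, we run back
and forth through a horizontal layer. Using two flat turns, we climb to the
next layer. This gives a \emph{ladder} in a ball of radius $O(R)$ with
$\Omega(R^2)$ well separated straight runs of length $R$.

Each edge lies in two octahedra. The octahedra containing rungs form a
sequence $o_0,\dots,o_r$ in which consecutive members share a rung. For
$0<j<r$, the octahedron $o_j$ contains three ladder points. We call the point
lying only on its first rung \emph{old}, the point on both rungs \emph{kept},
and the third point \emph{new}. Each bend has one extra octahedron, which
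contains its old and new points. Every other octahedron contains at most one
ladder point.

\emph{Step 2: the marks.}
Consider a function supported on the ladder. Let $a,b,c$ be its values at the
old, kept, and new points of $o_j$. At a bend the sums are $(a,b,c)$, and
they are $(a,c,0)$ on the extra octahedron. Mark both octahedra so that the
tie reads $c=a$. Elsewhere the sums are $(a+c,b,0)$. We may mark $o_j$ so
that the tie reads $c=-a$, or so that it reads $c=b-a$. We use the first
choice by default. In the remaining octahedra other than $o_0$ and $o_r$,
mark the diagonal through the ladder point, or any diagonal if there is none.

The ties now determine the values on each rung from those on the previous
rung, by an invertible linear map. Default marks give signed permutations. In
a straight run we may apply either
\[
 (a,b)\mapsto(b,-a)\qquad\text{or}\qquad(a,b)\mapsto(b,b-a).
\]
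These maps have finite order and generate $\mathrm{SL}_2(\Z)$. So in $O(1)$
steps we can add either value to the other, or subtract it. Start with the
values $(1,0)$. Run up through $\Omega(R^3)$ pairs of consecutive Fibonacci
numbers, up to sign and order, and then run back down to $\{0,\pm1\}$. This
defines $u$. In $o_r$ mark the diagonal through the nonzero value. Let $o_*$
be an octahedron of a straight run at which the largest pair occurs. Then (i)
holds.

\emph{Step 3: a Green identity.}
Let $Sv(o)\in\R^3$ be the vector of diagonal sums of $v$ on $o$. Its
components are given by three commuting self-adjoint operators on functions
on $\Z^3$. Hence, for finitely supported $v$,
\[
 \sum_o\det\bigl((1,1,1),\,Sv(o),\,S\phi(o)\bigr)=0 .
\]
A term vanishes if $v$ and $\phi$ are tied at the same diagonal of $o$. For
$v=u$ only the term of $o_0$ remains. So $\psi=\phi-\lambda u$ is flat on
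$o_0$ for some $\lambda$.

Now let $v$ equal $1$ at the old point of $o_*$, and $0$ at its kept point
and at all later points. Extend $v$ backwards along the ladder by the ties.
In the identity for $v$ and $\psi$, only the term of $o_*$ remains. So $\psi$
is tied at the diagonal through the old point of $o_*$. It is also tied at
the marked diagonal, which is a different one. Hence $\psi$ is flat on $o_*$.
\end{proof}

\subsection{Enforcing the marked ties}

\begin{proposition}\label{prop:four}
For $k=4$ there are amplifiers of size $O(R)$ and gain $2^{\Omega(R^3)}$.
\end{proposition}

\begin{proof}
We now describe points by their first three coordinates. An octahedron with
base $b$ consists of the six points $b+e_l$ and $b+e_i+e_j$. To the
octahedron with base $b$ in Lemma~\ref{lem:ladder} we associate the site
$D(b+(1,1,1))$.

\emph{Step 1: the function $F$.}
Take a mesh in a sufficiently large ball of radius $O(R)$. Put a probe at the
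site of $o_0$. At every other site put a window for the pair $\{i,j\}$ such
that the marked diagonal is $ij|l4$. At each window also add the unit
tetrahedron
\[
 \{(-4,-4,0),\,(-3,-4,0),\,(-4,-3,0),\,(-4,-4,1)\}
\]
and its two images under cyclic permutations of the coordinates. Let $F$ be
the indicator of the part of this set that lies in $\LL$.

Each new point has two coordinates $\le-3$, and each nearby mesh point has
two coordinates $\ge-1$. So the tetrahedra are not adjacent to the mesh. They
are not adjacent to each other either. A unit tetrahedron that contains two
vertices of an octahedron contains exactly one face. Hence $F$ is Pl\"ucker.

Consider the four octahedra with bases
\begin{equation}\label{eq:bridge}
 (-2,-5,-1),\quad(-3,-4,-1),\quad(-4,-3,-1),\quad(-5,-2,-1).
\end{equation}
On each of them $F$ is nonzero at exactly one vertex. These vertices are
$(-1,-4,-1)$, $(-3,-4,0)$, $(-4,-3,0)$, and $(-4,-1,-1)$. So the diagonal
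$12|34$ is raised on all four. The analogous statement holds after cyclic
permutations.

\emph{Step 2: the function $E$ and property \textup{(A3)}.}
Let $\tilde u(m)=u(\fl{m/D})$. It is flat on every octahedron whose base has
at most one residue $-1$. If the base has residue $-1$ exactly in positions
$i,j$, then $w_{ij}\tilde u$ is the only nonzero entry of $w\tilde u$. On a
central octahedron, $\tilde u$ has the same sums as $u$ on the associated
octahedron.

Consider a window at the site of $b$, say for $\{1,2\}$. Since $u$ is tied,
$w_{13}u(b)=w_{23}u(b)=:\lambda_b$. Let $\chi_b$ be the indicator of
\[
 \{m_1,m_2,m_3\le-1,\ m_1+m_2+m_3\ge-6\}.
\]
It is flat except on the octahedra \eqref{eq:bridge}, those with bases
$(-1,-1,t)$ for $-5\le t\le-2$, and their cyclic images. On the listed
octahedra it has sum $1$ on $12|34$ and sum $0$ on the other diagonals. Put
\[
 E=-\tfrac14\Bigl(\tilde u-\sum_b\lambda_b\chi_b\Bigr)
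\]
on $\LL$, and $E=0$ elsewhere. The correction makes $E$ flat at the bases
$(t,-1,-1)$ and $(-1,t,-1)$ for $t=-2,-3$. Near the window, these are the
only bases with two residues $-1$ that have no wired diagonal.

So wherever $E$ is not flat, it is tied at a diagonal raised for $F$, with
one exception. The exception is the central octahedron of the probe. There
$F=0$ and the sums of $E$ are $-\frac14,0,0$. This proves (A3).

\emph{Step 3: properties \textup{(A1)} and \textup{(A2)}.}
Let $\phi$ be as in (A2). At a window let $\eta^1=(-5,-1,-1)$,
$\eta^2=(-1,-5,-1)$, and $\eta^3=(-1,-1,-5)$. The ties on \eqref{eq:bridge}
give $\partial_{34}\phi(\eta^1)=\partial_{34}\phi(\eta^2)$, and cyclically.
Since $\partial_{ij}=\partial_{i4}-\partial_{j4}$, we get
\[
 \partial_{23}\phi(\eta^1)+\partial_{31}\phi(\eta^2)
 +\partial_{12}\phi(\eta^3)=0 .
\]
These three slopes are the numbers $\sigma$ on the negative side. So the
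relation in Lemma~\ref{lem:mesh}(ii) holds on both sides of every site.

Assign to the edge from $b+e_j$ to $b+e_i$ the number $\sigma_{ij}$ on the
negative side of the site of $b$. In each triangular lattice
$b_1+b_2+b_3=\text{const}$, these numbers add up to zero around every
triangle. So they are the differences of a function $\phi_0$. By
Lemma~\ref{lem:mesh}(iv), $\phi_0$ is tied at all marked diagonals. By
Lemma~\ref{lem:mesh}(iii), it is Pl\"ucker on $o_0$. The sums of $u$ on $o_0$
are $1,0,0$, so the number $\lambda$ given by Lemma~\ref{lem:ladder}(ii) for
$\phi_0$ is nonnegative.

Choose a difference of two sums on $o_*$ whose value on $u$ is
$4G=2^{\Omega(R^3)}$. On $\phi_0$ it equals $4G\lambda\ge0$. It is also the
difference of the two numbers $\sigma_{ij}$ at the site of $o_*$, for some
$i,j$. Let $\ell$ be the corresponding difference of slopes, read in the
middle of the two double cells. Then $\ell(\phi)\ge0$, $\ell(E)=-G$, and
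$\ell(F)=0$. The last condition in (A1) holds because $F$ vanishes off $\LL$.
\end{proof}

\section{Amplifiers in five or more variables}\label{sec:five}

Now let $k\ge5$. Here (A3) is more restrictive, and we build $E$ from
indicators of simplices. In exchange, each triple cell has room for several
devices.

\subsection{A circuit of simplices}
In a hyperplane $|x|=\text{const}$, let $U_a$ be the simplex $\{x\ge a\}$. A
\emph{ridge} is an intersection of two facets. Say that $U_a$ and $U_b$ form
a \emph{gate} if they meet in exactly one point and $a_l=b_l$ for some $l$.

Join two points of $\LL_{-1}$ if they differ by some $e_i-e_j$. By running
back and forth, choose an induced path in a ball of radius $O(R)$ with
$r+1=\Omega(R^{k-1})$ disjoint straight runs. Each run should consist of
$10k$ steps $e_1-e_2$, and its middle should be far from the rest of the
path. The path should start with a run. The simplices $U_a$ of consecutive
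points form gates, and all other pairs are disjoint.

In the middle of each run, replace $k-1$ consecutive simplices by their
convex hull's smallest enclosing simplex $X$ of the form $U_a$. After a
translation, $X=U_0$ in the hyperplane $|x|=k-1$. The chain enters $X$ at
$(k-1)e_2$ and leaves it at $(k-1)e_1$.

In the first run, delete everything before $X$, and add $X'=U_{e_2}$. Call
this pair the \emph{starter}. In each of the other $r$ runs add
\[
 X'=U_{e_1},\qquad Y=U_{(0,-1,2,1,\dots,1)},\qquad Y'=U_{(1,-1,1,1,\dots,1)},
\]
and call the result a \emph{doubler}. Here $(X,Y)$, $(Y,Y')$, and $(Y',X')$
are gates. The simplices $X$ and $Y'$ touch but have no facet hyperplane in
common. The next simplex of the chain forms a gate with both $X$ and $X'$, at
the same point. We regard this as one gate, with $X$ and $X'$ together as one
member. All other pairs involving a new simplex are disjoint, apart from
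$X'\subset X$.

Give the starter the weights $t_X=\frac14$ and $t_{X'}=-\frac14$. Determine
the other weights by requiring that the two members of each gate have equal
weight. In a doubler we have $t_X=t_Y=t_{Y'}=t_{X'}$, so the next simplex has
weight $t_X+t_{X'}=2t_X$. The last simplex has weight $2^r/4$.

Now take a large integer $s=s(k)$. Replace each $U_a$ by the simplex
$U_{D(s^2a-s\one)}$ in the hyperplane $|x|=D/2$. Disjoint simplices stay far
apart. The members of a gate now overlap in a region of diameter $O(Ds)$,
which is small compared with the simplices. To each gate $(U_a,U_b)$, in the
new coordinates, attach the \emph{partner} $U_c$, where
\[
 c=\max(a,b)-Ds\sum_{l:\,a_l=b_l}e_l .
\]
Define functions on $\Z^k$ by
\[
 E(m)=\sum_{U_a\text{ in the circuit}}t_{U_a}\,1_{m\ge a},
 \qquad F_1(m)=\sum_{\text{partners }U_c}1_{m\ge c}.
\]

\begin{lemma}\label{lem:circuit}
Let $T$ be large, $\Theta=TF_1+E$, and $\bigl||m|-D/2\bigr|\le k$. Regard
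$w\Theta(m)$ as a weighted graph on $\{1,\dots,k\}$. Then it is a disjoint
union of edges and of triangles with weights $(t,t,T)$, $0<t<T$. All weights
are nonnegative, except possibly one isolated edge of weight $-\frac14$.
\end{lemma}

\begin{proof}
The function $1_{m\ge a}$ contributes to $w_{ij}$ exactly when
$\max(a-m,0)=e_i+e_j$. Suppose that $U_a$ and $U_b$ contribute to $w_{ij}$
and $w_{il}$, where $j\ne l$. Then $a_i=b_i$, $a_j>b_j$, and $a_l<b_l$, and
both simplices are close to $m$. Since they are not nested, they are two of
the three simplices at a gate, counting the partner.

At a gate, the coordinates split into three nonempty parts, one for each
simplex. The defining vector of each simplex is smaller than the common
maximum $v$ on its own part, and equals $v$ elsewhere. So $i$ lies in the
part of the third simplex, and $\max(v-m,0)=e_i+e_j+e_l$. Hence the third
simplex contributes to $w_{jl}$. Any further contribution meeting this
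triangle would come from the same gate, so there is none. The only negative
weight belongs to the smaller simplex of the starter, which lies in no gate.
\end{proof}

\subsection{The amplifier}
Take a mesh in a ball of radius $O(R)$. Choose the ball so large that any
three walls of distinct directions passing near the circuit meet inside it.
Put a probe in every triple cell. In a triple cell with directions $i,j,l$,
also put a window for $\{i,j\}$ whenever
\begin{equation}\label{eq:window}
 w_{il}E=w_{jl}E=w_{il}F_1=w_{jl}F_1=0
\end{equation}
at the bases of its central octahedra. Put $F=F_0+F_1$. Then $F$ takes values
in $\{0,1,2\}$. The last condition in (A1) holds, because $F_1$ is increasing
and $F_0$ vanishes below $\LL$.

\begin{lemma}\label{lem:A3}
Property \textup{(A3)} holds, and every wired diagonal is raised for $F$.
\end{lemma}

\begin{proof}
Fix $m$ and three indices $i,j,l$. If $w\Theta(m)$ vanishes on these three
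pairs, Lemma~\ref{lem:mesh} gives the ultrametric condition. Suppose
$w_{ij}\Theta(m)\ne0$. Then $m_i$ and $m_j$ have residue $-1$, so the points
\[
 m+e_i,\quad m+e_j,\quad m+e_i+e_l,\quad m+e_j+e_l
\]
are mixed. If one of them were a window point, \eqref{eq:window} would give
$w_{ij}\Theta(m)=0$. So $F_0$ vanishes at all four. Hence, up to a common
constant, $F_0$ can only increase $w_{ij}$. If a second entry of $w\Theta$ is
nonzero, then $F_0$ changes nothing. Now (A3) follows from
Lemma~\ref{lem:circuit}.

Let $ij|lp$ be wired at $\beta$. The entries of $wF_1$ are nonnegative. They
can contribute to another diagonal only if $\beta_l$ or $\beta_p$ has residue
$-1$. In that case both ends of the wired diagonal are mixed, so one is a
window point. Then \eqref{eq:window} shows that there is no such
contribution.
\end{proof}

\begin{proposition}\label{prop:five}
For $k\ge5$ there are amplifiers of size $O(R)$ and gain
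$2^{\Omega(R^{k-1})}$.
\end{proposition}

\begin{proof}
Let $\phi$ be as in (A2). By Lemma~\ref{lem:A3}, we may apply
Lemma~\ref{lem:mesh}. Write $\sigma_{PP'}$ for the number on a double cell in
the walls $P$ and $P'$.

\emph{Step 1: a function on each wall.}
Call the wall $x_i=Dq$ \emph{auxiliary} if $s\nmid q$. Auxiliary walls
contain no facets. So for auxiliary $Z,Z'$ there is a window in every triple
cell of $Z\cap Z'$, and $\sigma_{ZZ'}$ is constant. By
Lemma~\ref{lem:mesh}(ii), there are numbers $y_Z$ with
$\sigma_{ZZ'}=y_Z-y_{Z'}$ for all auxiliary walls near the circuit.

For any other wall $P$, put $J_P=\sigma_{PZ}+y_Z$ on $P\cap Z$. By
Lemma~\ref{lem:mesh}(ii), the definitions for two auxiliary walls agree where
they meet. For large $s$, the grid of auxiliary walls is fine enough to follow
every path used below. So we may treat $J_P$ as a function on $P$. It has
three properties.
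\begin{enumerate}[label=\textnormal{(J\arabic*)}]
\item $J_P$ is locally constant away from the ridges in $P$ on which $wE$ or
$wF_1$ is nonzero.
\item Let $J_P^\pm$ be the values of $J_P$ on the two sides of another wall
$P'$, and define $J_{P'}^\pm$ likewise. Then
\[
 \sigma_{PP'}=J_P^--J_{P'}^-,\qquad
 J_P^+-J_P^-=J_{P'}^+-J_{P'}^-\ge0 .
\]
\item $\sigma_{PP'}$ is constant along each ridge of a partner.
\end{enumerate}
Property (J1) follows from the windows. For (J2), use a triple cell of
$P\cap P'\cap Z$ with $Z$ auxiliary. It has a window for $P,P'$, and it has a
probe. This gives both equalities. It also shows that $\phi$ is tied at the
corresponding diagonal of the central octahedron of the probe. The sum on
this diagonal exceeds the other two by $J_P^+-J_P^-$, which is nonnegative
because $\phi$ is Pl\"ucker. For (J3), take a triple cell in the interior of
the ridge. On the central octahedron of its probe, $F_0$ vanishes and $F_1$
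raises the diagonal belonging to $P,P'$. The resulting tie is the claim.

\emph{Step 2: a weight for each simplex.}
Remove neighbourhoods of radius $O(Ds)$ of the gates. In each wall, the
remaining parts of the facets are far apart, except for the nested pairs
$X'\subset X$. A wall has dimension $k-2\ge3$. So the interior of a facet and
a collar around it both remain connected. For an unnested facet, (J1) gives a
well-defined jump of $J_P$ from the collar to the interior. By (J2), this
jump is the same number $\tau_A$ for all facets of an unnested simplex $A$.

For a nested pair, define $\tau_X$ and $\tau_{X'}$ using the two facets that
lie in different walls. In a common wall, (J2) shows that $J_P$ jumps by
$\tau_X$ from the collar to $X\setminus X'$, and by $\tau_{X'}$ from
$X\setminus X'$ to $X'$.

\emph{Step 3: the gates.}
Let $A=U_a$ and $B=U_b$ form a gate with partner $U_c$. Choose $p,q,l$ with
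$a_p<b_p$, $b_q<a_q$, and $a_l=b_l$. The walls $P=\{x_p=b_p\}$ and
$P'=\{x_q=a_q\}$ meet in a ridge of the partner. Take two points of this
ridge. At the first, all other coordinates exceed those of $\max(a,b)$. At
the second, $c_l<x_l<a_l$. By (J2) and (J3), $J_P^--J_{P'}^-$ has the same
value at both points.

In $P$, the side $x_q<a_q$ misses the partner. On this side the first point
borders the facet of $B$, and the second borders its exterior. By decreasing
$x_q$, and increasing a coordinate other than $p$ and $l$, we leave the
neighbourhood of the gate without crossing a ridge. So the two values of
$J_P^-$ differ by $\tau_B$. In the same way, the two values of $J_{P'}^-$
differ by $\tau_A$. Hence $\tau_A=\tau_B$.

Two gates involve a common wall of $X$ and $X'$. At the gate $(Y',X')$, the
second point borders $X\setminus X'$, so the difference is $\tau_{X'}$. At
the exit of a doubler, the first point borders $X'$ and the second borders
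the collar, so the difference is $\tau_X+\tau_{X'}$. Thus the numbers $\tau$
satisfy the same gate equations as the weights $t$. So the last simplex has
$\tau=2^r\tau_X$, where $X$ is the larger simplex of the starter.

\emph{Step 4: the sign.}
On the common ridges of the starter, the two weights cancel. By (J1),
$\tau_X+\tau_{X'}=0$. By (J2), $\tau_{X'}\ge0$. So the last simplex has
$\tau\le0$.

Let $P$ be a wall of the last simplex, and let $Z$ be an auxiliary wall
crossing its facet. Let $\ell$ be the slope $\sigma_{PZ}$ in the collar minus
the slope $\sigma_{PZ}$ in the facet. We read both as in
Lemma~\ref{lem:mesh}(i), away from the gates and devices. Then
$\ell(\phi)=-\tau\ge0$, $\ell(F)=0$, and $\ell(E)=-2^r/4$. This proves (A1)
and (A2).
\end{proof}

\section{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
An amplifier of size $R$ is also an amplifier of every larger size. So
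Propositions~\ref{prop:four} and~\ref{prop:five} give amplifiers of every
large size $R$ with gain $2^{\Omega(R^{k-1})}$.
Proposition~\ref{prop:transfer} and \eqref{eq:duality} now prove the theorem
for all large degrees in an arithmetic progression.

Any other large degree has the form $n+r$, with $n$ in the progression and
$r=O(1)$. Translate $\gamma$ by $re_1$. It remains nonnegative on M-convex
functions, since their restrictions to $re_1+H(n,k)$ are M-convex. Multiply
the Lorentzian polynomial by $x_1^r$. The product is a limit of elements of
$L(n+r,k)$ by \cite[Corollary~2.32]{BH}. The relevant normalized coefficients
change by factors $n^{O(1)}$. So the logarithm of the ratio changes by
$n^{O(1)}$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:A}\textup{(iii)} and~\ref{thm:C}]
The upper bounds are Proposition~\ref{prop:upper}. Take $\gamma$ from
Theorem~\ref{thm:B}. Then
\[
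 \kappa(n,k)\ge\frac{\log\hf(\gamma)}{\|\gamma\|_1}\ge2^{\Omega(n^{k-1})}.
\]
If $\nu$ is a convex combination of M-convex functions and $\xi=-\log\hP$,
then
\[
 \|\gamma\|_1\,\|\nu-\xi\|_\infty\ge\langle\gamma,\nu-\xi\rangle
 \ge-\langle\gamma,\xi\rangle.
\]
Taking the supremum over $P$ gives the lower bounds in Theorem~\ref{thm:C}.
\end{proof}

\section{Concluding remarks}

The growth in Theorem~\ref{thm:A}(iii) already occurs on extreme rays of
$\BR(n,k)$. Indeed, adding the indicator of one point to $Q=\sum\alpha_i^2$
gives an M-convex function. Hence
\[
 \|\gamma\|_1\le2M\langle\gamma,Q\rangle\le2Mn^2\|\gamma\|_1
 \qquad(\gamma\in\BR(n,k)).
\]
So decomposing $\gamma$ into extreme rays increases the total norm by a
factor of at most $2Mn^2$, while $\log\hf$ is subadditive.

Products of nonnegative linear forms behave very differently. By
\cite[Section~7]{BRS}, a ratio of ordinary coefficients that is bounded on
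such products is bounded there by $k^{n\|\gamma\|_1}$.

Our lower bound is for fixed $k$ and large $n$, and the constant $c_k$ that
it produces is very small. We do not know whether
$n^{1-k}\log\kappa(n,k)$ converges as $n\to\infty$.

\end{document}
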